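\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\hw}{\hat\omega}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\ }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\begin{center}
{\Large\bfseries\itshape Quaternions and a collinear singularity\\ in the Euler fluid equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
In the quaternionic form of the three-dimensional incompressible Euler equations, the swing rate $\chi$ of the vorticity is driven by the vector part $\chi_p$ of a pressure Hessian tetrad. A criterion of Gibbon, Holm, Kerr and Roulstone states that time integrability of $\|\chi_p\|_\infty$ rules out a singularity, unless the vorticity becomes collinear with an eigenvector of the Hessian. We prove that this exception occurs. A smooth, periodic, unforced solution is constructed whose maximum vorticity grows like $(T_*-t)^{-6+o(1)}$, while $\chi$ stays bounded and every finite power of $\|\chi_p\|_\infty$ is integrable in time. The proof uses a cascade of nearly parallel shear layers, timed by means of the ortho-normal frame carried by one particle.
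\end{abstract}

\section{\large Introductory and historical remarks}

It has been known since Cauchy that the vorticity $\omega$ of an ideal fluid is carried like a material line element. Such an element can lengthen and it can turn. The theorem of Beale, Kato and Majda (1984) ties singularities of the Euler equations
\begin{equation}\label{euler}
\partial_tu+u\cdot\nabla u=-\nabla p,\qquad \dv u=0
\end{equation}
to its length. Later criteria, such as that of Constantin, Fefferman and Majda (1996), bring in its direction.

Hamilton's quaternions hold both motions in one object. Let $\hw=\omega/|\omega|$, let $S$ be the strain matrix and let $P=\nabla^2p$. Put
\[
\alpha=\hw\cdot S\hw,\qquad \chi=\hw\times S\hw,\qquad
\alpha_p=\hw\cdot P\hw,\qquad \chi_p=\hw\times P\hw .
\]
Gibbon, Holm, Kerr and Roulstone (2006) work with the tetrads $\mathfrak q=[\alpha,\chi]$ and $\mathfrak q_p=[\alpha_p,\chi_p]$, which obey
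\begin{equation}\label{riccati}
\frac{D\mathfrak q}{Dt}+\mathfrak q\circledast\mathfrak q+\mathfrak q_p=0,
\end{equation}
where $\circledast$ is the quaternion product. Their Theorem 2 states that a periodic $H^s$ solution, $s\ge3$, stays regular at $T_*$ if
\begin{equation}\label{crit}
\int_0^{T_*}\|\chi_p\|_\infty\,dt<\infty ,
\end{equation}
with one exception. In the exceptional case $|P\hw|$ diverges while the angle between the lines of $\hw$ and $P\hw$ tends to zero. Alignment of this kind was seen numerically by Ohkitani and Kishiba (1995). The theorem leaves open whether it can produce a singularity under (\ref{crit}), or whether the exception can be deleted.

This paper settles that question. Theorem \ref{main} in \S2 gives a smooth periodic solution that satisfies (\ref{crit}) and blows up in the exceptional way. Dimensional analysis suggests the size $(T_*-t)^{-2}$ for $\chi_p$, but here $\|\chi_p\|_\infty$ grows more slowly than any negative power of $T_*-t$.

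The main new step is in \S3. It shows how a short wave can multiply the vorticity of a particle by a large factor while hardly turning it, and leave the particle in a state from which this can be repeated. In \S4 each such wave is embedded in an exact Euler solution. The process is started and iterated in \S5.

Previous work on the Hessian does not decide the question. Chae and Constantin (2020) exclude blow-up in $\mathbb R^3$ when $\limsup\,(T_*-t)^2\|P\|_\infty<1$, and they later gave refinements (Chae and Constantin 2021). These conditions are not conditions on $\chi_p$ alone. Axisymmetric flows without swirl have $\chi=\chi_p=0$, and Elgindi (2021) showed that they can blow up from H\"older continuous vorticity. Smooth decaying flows of that class are global, however (Ukhovskii and Yudovich 1968).

Unforced blow-up from smooth data without a boundary was obtained by OpenAI (2026); see the exposition by Zheng (2026). Alp\"oge, Buckmaster and Coiculescu (2026) treat the torus, and Shao, Wei and Zhang (2026) treat axisymmetric flow with swirl. These are the closest works, and their main theorems give no bound on $\chi$ or $\chi_p$. We use none of their theorems, but we use several ideas from this literature.
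\begin{itemize}
\item The layer cascade goes back to C\'ordoba and Mart\'inez-Zoroa (2023). The waves are those of Craik and Criminale (1986) and Lifschitz and Hameiri (1991). Their amplification by the preceding shear, through the couplings called $\beta$ and $c$ below, is the mechanism of OpenAI and of Alp\"oge \textit{et al.}
\item The plan of \S4 is that of OpenAI: a one-sided wave profile, two-point problems in time made coercive by an upper bound on $P$ (compare Brenier 1989), and a long Gevrey expansion (compare Cheverry 2006) followed by an exact correction.
\item Alp\"oge \textit{et al.} also cut a wave off while it is exponentially small. Shao \textit{et al.} also perturb the particle map itself. The persistence of the Gevrey radius in Lagrangian variables is due to Constantin, Kukavica and Vicol (2016).
\end{itemize}
What is added here is control of the vorticity direction, through two time derivatives, at every point of the flow.

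\section{\large Vorticity dynamics and the collinear singularity}

The domain is $\mathbb D=\mathbb R^3/(2\pi\mathbb Z)^3$. Supremum norms of $\chi$ and $\chi_p$ are taken over the set where $\omega\ne0$.

\begin{theorem}\label{main}{\bf[The collinear exception occurs:]}
There are a finite $T_*>0$, a constant $C$ and a smooth solution of (\ref{euler}) on $\mathbb D\times[0,T_*)$ with the following properties.
\begin{enumerate}
\item[(i)] $\|\omega(t)\|_\infty=(T_*-t)^{-6+o(1)}$ as $t\uparrow T_*$.
\item[(ii)] For all $t<T_*$,
\[
\|\chi(t)\|_\infty\le C,\qquad
\|\chi_p(t)\|_\infty\le C\exp\big(C|\log(T_*-t)|^{2/3}\big),\qquad P\le CI .
\]
\item[(iii)] Along one particle path, $|\omega|=(T_*-t)^{-6+o(1)}$ and $-\alpha_p=(T_*-t)^{-2+o(1)}$. On this path the angle between $\hw$ and $-P\hw$ is at most $(T_*-t)^{2-o(1)}$.
\end{enumerate}
\end{theorem}

\head{Remark:} By (ii), every finite power of $\|\chi_p\|_\infty$ is integrable on $(0,T_*)$. Smallness does not restore regularity either. The solution $\varepsilon u(\cdot,T_*-\varepsilon+\varepsilon t)$ blows up at $t=1$, and its $\chi$ and $\chi_p$ carry factors $\varepsilon$ and $\varepsilon^2$. For it, $\sup_t\|\chi\|_\infty$ and all the integrals just mentioned tend to zero with $\varepsilon$.

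\medskip
The proof is completed in \S5. We first fix the Lagrangian language. A prime denotes a time derivative at a fixed label $a$. A \emph{flow} is a map $X(a,t)$, of class $C^3$ in $t$ with values in $C^\infty$, such that $X-a$ is periodic and $F=\nabla X$ satisfies
\begin{equation}\label{flow}
\det F=1,\qquad F^TX''\ \text{is the gradient of a periodic function}.
\end{equation}
We do not require $X(a,0)=a$. Each $X(\cdot,t)$ is a covering of $\mathbb D$ of degree one, hence a diffeomorphism. Thus $u=X'\circ X^{-1}$ is a smooth solution of (\ref{euler}).

A \emph{history} is a $C^3$ curve $\Phi(t)$ of $3\times3$ matrices of determinant one for which $P=-\Phi''\Phi^{-1}$ is symmetric. Each $F(a,\cdot)$ is a history, and its $P$ is the pressure Hessian on the particle. Symmetry of $P$ means that
\[
\Phi^T\Phi'-(\Phi')^T\Phi=\varpi\times
\]
for a constant vector $\varpi$, Cauchy's invariant. The velocity gradient is $A=\Phi'\Phi^{-1}$ and the vorticity is $\omega=\Phi\varpi$, so that $A-A^T=\omega\times$. Write $M=|\omega|$ and $q=M''/M$. From $\omega'=S\omega$ and $\omega''=-P\omega$ we obtain
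\begin{equation}\label{parts}
\alpha=M'/M,\qquad \chi=\hw\times\hw',\qquad \alpha_p=|\chi|^2-q,\qquad \chi_p=-\chi'-2\alpha\chi .
\end{equation}
The last two relations are the components of (\ref{riccati}). With $G=\Phi^T\Phi$, define
\begin{equation}\label{L}
\cL_\Phi z=\Phi^T\big[(\Phi z)''+P\Phi z\big]=\Phi^T(\Phi z''+2\Phi'z')=(Gz'+\varpi\times z)' .
\end{equation}

A history can be sheared as follows. Take a constant vector $m$ with $m\cdot\varpi=1$, and let $\sQ$ be the orthogonal projection onto $m^\perp$. Let $\zeta(t)\perp m$ solve
\begin{equation}\label{zeta}
\sQ(G\zeta'+\varpi\times\zeta)=0 .
\end{equation}
For $k=\Phi^{-T}m$ and $\eta=\Phi\zeta$ we have $k\cdot\omega=1$ and $k\cdot\eta=0$, and (\ref{zeta}) says that $\eta'-A^T\eta$ is parallel to $k$. Hence
\begin{equation}\label{eta}
k'=-A^Tk,\qquad
\eta'=A^T\eta+\frac{k\cdot(\omega\times\eta)}{|k|^2}\,k=A\eta-\frac{k\times\eta}{|k|^2}.
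\end{equation}

\begin{lemma}\label{shear}
The curve $\tilde\Phi=\Phi(I+\zeta m^T)=(I+\eta k^T)\Phi$ is a history with the same $\varpi$. With $\hat k=k/|k|$,
\[
\tilde\omega=\omega+\eta,\qquad \tilde P=P-\mu kk^T,\qquad
\mu=2|k|^{-2}\,\hat k'\cdot(\hat k\times\eta).
\]
\end{lemma}
\head{Proof:} The determinant is one because $m\cdot\zeta=0$. The matrix $\Phi^T\Phi'-(\Phi')^T\Phi$ changes by $fm^T-mf^T$ with $f=G\zeta'+\varpi\times\zeta$, and this vanishes by (\ref{zeta}). By (\ref{L}), $\eta''+P\eta=\mu k$ for some $\mu$, and $\mu|k|^2=2k\cdot A\Phi\zeta'=-2k'\cdot(\eta'-A\eta)$. Now use (\ref{eta}). Finally $\tilde\Phi''=-P\tilde\Phi+\mu km^T$ and $m^T=k^T\tilde\Phi$. \done

\section{\large Lagrangian frame dynamics for a sheared particle}

\subsection{Frame dynamics for a wave}

Fix a nonzero constant vector $l_0\perp\varpi$, and put $l=\Phi^{-T}l_0$, $n=l/|l|$ and $b=\hw\times n$. Then $(n,b,\hw)$ is a right-handed ortho-normal frame. Since $A$ is trace-free and $A-A^T=\omega\times$, there are functions $\beta,\nu,c,d$ such that
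\[
A\hw=\alpha\hw+cb+dn,\qquad Ab=c\hw+\nu b+\beta n,\qquad An=d\hw+(M+\beta)b-(\alpha+\nu)n .
\]
The equations $\omega'=A\omega$ and $l'=-A^Tl$ give
\begin{equation}\label{frame}
\hw'=cb+dn,\qquad n'=-\beta b-d\hw,\qquad b'=\beta n-c\hw,\qquad \nu=\big(\log(|l|/M)\big)' .
\end{equation}
Thus $\chi=db-cn$. We shall also need
\begin{equation}\label{Pi}
\Pi=c'+2\alpha c=M^{-2}(M^2c)' .
\end{equation}

Resolve a wave in this frame as
\begin{equation}\label{comp}
k=Hn-\frac KM\,b+\frac1M\,\hw,\qquad
\eta=M\big[y\hw-Hv\,b-\delta(y+KHv)\,n\big],\qquad \delta=\frac1{MH}.
\end{equation}
This builds in $k\cdot\omega=1$ and $k\cdot\eta=0$. The coefficient of $k$ in (\ref{eta}) equals $M^2w$, where
\[
w=v+\delta^2\,\frac{Ky/H-v}{1+\delta^2(1+K^2)} .
\]
Differentiate $k\cdot b$, $k\cdot n$, $\eta\cdot\hw$ and $\eta\cdot b$, using (\ref{eta}) and (\ref{frame}). The result is the exact system
\begin{align}
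K'&=(\alpha-\nu)K+2c, & H'&=(1+2\beta/M)K+(\alpha+\nu)H-2d/M,\label{HK}\\
y'&=w-2cHv-2d\delta(y+KHv), & v'&=\gamma^2y-2\alpha v+2d\delta v+(K/H)(w-v),\label{yv}
\end{align}
where $\gamma^2=2\beta/(MH^2)$. Tildes will mark quantities of the sheared history, formed with the same $l_0$. Its frame is determined by $\tilde\omega=\omega+\eta$ and
\begin{equation}\label{newl}
\tilde l=l-(l\cdot\eta)k=|l|\big[n+(y+KHv)(n-K\delta\,b+\delta\hw)\big].
\end{equation}

\subsection{Amplification with little turning}

We shall drive $c$, $d$ and $\Pi$ to zero together at the singular time. Stretching reduces $c$, by (\ref{Pi}). The target time is moved to follow a zero of $\Pi$. The starting time of each wave is then used to adjust $d$.

For large integers $j$ put
\[
\tau_j=e^{-j^3},\qquad E_j=e^{j^2},\qquad M_j=E_j^8\,\tau_{j-1}^{-4}\,\tau_j^{-2}.
\]
Write $\tau=\tau_j$ and $E=E_j$. Every power of $E$ is $\tau^{-o(1)}$, and
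\begin{equation}\label{ratios}
E^{5/2}\le\tau_{j-1}/\tau\le E^3\le\tau/\tau_{j+1}\le E^{7/2},\qquad E_{j+1}=E^{1+o(1)} .
\end{equation}
A history, with a choice of $l_0$, is \emph{$j$-prepared at time $T$} if for $|t-T|\le3\tau$
\begin{gather}
|\beta-\sqrt2|+|\Pi'+\sqrt2|+|d'+\tfrac32|\le\tfrac13-\tfrac1j,\tag{H1}\\
\tau|d''|\le1,\qquad \tau|\beta'|+\tau^2|\beta''|+\tau|\nu|+\tau^2|\nu'|+\tau^3|\nu''|\le\tau^{1/2},\tag{H2}\\
\tau|\alpha|\le E^{-2},\qquad \tau^2|q|+\tau^3|q'|\le E^{-10},\tag{H3}
\end{gather}
and if at $t=T$
\begin{equation}
\Pi=0,\qquad \tfrac13M_j\le M\le3M_j,\qquad \tfrac1{60}\tau_{j-1}^2\le c\le\tau_{j-1}^2,\qquad -3\le\tau^3Mcd\le-1.\tag{H4}
\end{equation}
In this section $C$ and the constants in $O(\cdot)$ and $\asymp$ are absolute.

\begin{theorem}\label{amp}{\bf[Amplification step:]}
Let $j$ be large and let $\Phi$ be $j$-prepared at $T$. There are a time $s\in[T-2\tau,T-\tau/2]$, a wave $(k,\eta)$ on $\mathcal I=[s,T+3\tau]$ and a nondecreasing function $W:\mathcal I\to(0,1]$ with these properties.
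\begin{enumerate}
\item[(a)] $W(s)\le\exp(-E^2/4)$ and $W(s+\tau^2)\le2W(s)$. Also $|k|^{-1}+|k^{(i)}|\le\tau^{-C}$ and $|\eta^{(i)}|\le\tau^{-C}W$ for $0\le i\le3$. Every solution $\eta_*\perp k$ of (\ref{eta}) satisfies
\[
|\eta_*(t_2)|\le\tau^{-C}\,\frac{W(t_2)}{W(t_1)}\,|\eta_*(t_1)|\qquad(t_1\le t_2).
\]
\item[(b)] For every $\kappa\in[0,1]$ the history $(I+\kappa\eta k^T)\Phi$ satisfies, on $\mathcal I$,
\[
\tilde P\le P,\quad |\tilde\chi|\le1,\quad |\tilde\chi_p|\le E^C,\quad
E^{-C}\le\tau^6\tilde M\le E^C,\quad q-1\le\tilde q\le E^C\tau^{-2}.
\]
\item[(c)] For $\kappa=1$ this history is $(j+1)$-prepared at a time $\tilde T$ with $|\tilde T-T|\le\tau/E$, and $\tilde q\ge E^{-9}\tau^{-2}$ for $|t-\tilde T|\le3\tau_{j+1}$. The same holds for any history whose $M$ differs from $\tilde M$ by at most $e^{-j^4}$ in $C^3(\mathcal I)$, and whose $\beta,\nu,c,d$ differ from $\tilde\beta,\tilde\nu,\tilde c,\tilde d$ by at most $e^{-j^4}$ in $C^2(\mathcal I)$.
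\end{enumerate}
\end{theorem}

\head{Remark:} The parameter $\kappa$ will be the local strength of the wave. Uniformity in $\kappa$ is what turns a statement about one particle into a bound over the whole domain.

\head{Proof:} Put $s=T-x_0\tau$, with $x_0\in[\frac12,2]$ to be chosen last. Use the scaled time $x=(t-s)/\tau\in[0,x_0+3]$. We write $f=\cO_i(\tau^r)$ if $f$ and its first $i$ derivatives in $x$ are bounded by $E^C\tau^r$. Set
\[
\bar M=M(T),\quad \bar c=c(T),\quad h=\frac1{\bar c\tau\sqrt{\bar M}},\quad \ell=hE^{-2},\quad
D=\frac1{\bar M\bar c\tau^3}=\frac{h^2\bar c}\tau,\quad B=\frac{M_{j+1}}{\bar M}.
\]
By (H4) and (\ref{ratios}),
\begin{equation}\label{sizes}
h\asymp E^{-4},\qquad E^{-4}\tau\le D\le CE^{-2}\tau,\qquad B\ge E^{15},\qquad -3D\le d(T)\le-D .
\end{equation}
From (H1) we have $1\le\beta\le2$, $1\le-\Pi'\le2$ and $|d'|\le2$. Hence $|\Pi|\le6\tau$ and $d=\cO_2(\tau)$. By (H3) and (\ref{Pi}), $M/\bar M=1+O(E^{-2})$ in $C^3_x$ and $c/\bar c=1+O(E^{-2})$ in $C^2_x$.

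\step{1. The wave vector.} Choose $K(s)=0$ and $H(s)=\bar c\tau^2\ell^2$. Integrating (\ref{HK}) gives
\begin{equation}\label{HKest}
K=2\bar c\tau x\,\big(1+O(E^{-2})\big),\qquad H=\bar c\tau^2(x^2+\ell^2)\big(1+O(E^{-2})\big).
\end{equation}
The term $d/M$ contributes only $\cO_0(\tau^8)$ to $H$. The same equations show that $K/(\bar c\tau)-2x$ and $H/(\bar c\tau^2)-x^2$ are $O(E^{-2})$ in $C^3_x$. In particular
\[
M^{\pm1}=\cO_3(\tau^{\mp6}),\qquad H^{\pm1}=\cO_3(\tau^{\pm4}),\qquad K=\cO_3(\tau^3),\qquad \delta=\cO_3(\tau^2).
\]
With $\Gamma=\tau\gamma$, the system (\ref{yv}) becomes
\begin{equation}\label{sys}
\partial_x\begin{pmatrix}y\\ \tau v\end{pmatrix}
=\left[\begin{pmatrix}0&1\\ \Gamma^2&-2\tau\alpha\end{pmatrix}+\cO_2(\tau^4)\right]\begin{pmatrix}y\\ \tau v\end{pmatrix},
\qquad \frac h{x^2+\ell^2}\le\Gamma\le\frac{3h}{x^2+\ell^2}.
\end{equation}

\step{2. Growth.} The off-diagonal entries in (\ref{sys}) are positive, so the system preserves the positive quadrant. Take the positive solution for which $\rho=y/(\tau v)$ equals $\ell^2/h$ at $x=0$, and $y=B$ at $x=1$. While $\rho\le6$,
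\begin{equation}\label{rho}
\rho_x=1-\Gamma^2\rho^2+2\tau\alpha\rho+\cO_0(\tau^4)=1-\Gamma^2\rho^2+O(E^{-2}).
\end{equation}
So $\rho\le\ell^2/h+x(1+CE^{-2})<6$ throughout. The right side of (\ref{rho}) is positive when $\rho=\ell^2/(4h)$. It is negative when $\rho=3\ell^2/h$ and $x\le\ell$. For $x\ge h$ we have $\Gamma^2\rho^2\le36h^2/x^2$, whose integral is at most $36h$. Therefore
\begin{equation}\label{rhoest}
\rho\ge\frac{\ell^2}{4h},\qquad \rho\le\frac{3\ell^2}h\ \text{ on }[0,\ell],\qquad |\rho-x|\le40h+CE^{-2}x .
\end{equation}
By (\ref{sys}) it follows that $\rho^{\pm1}=\cO_3(1)$ and $y_x/y=1/\rho+\cO_2(\tau^4)>0$. Across $[0,\ell]$, $\log y$ increases by at least $h/(4\ell)=E^2/4$.

Let $W=y/\max y$. If another solution of (\ref{sys}) lies componentwise between $\pm\Lambda(y,\tau v)$ at one time, it does so at all later times. The change of variables (\ref{comp}) and its inverse cost only powers of $\tau$. This proves (a).

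\step{3. The new frame.} In this step $(y,v)$ may be replaced by $\kappa(y,v)$, and all bounds are uniform in $\kappa\in[0,1]$. Put
\[
\vartheta=\frac y{1+y},\qquad g=\frac v{1+y}=\frac\vartheta{\tau\rho},\qquad \Delta=\vartheta\gamma^2 .
\]
Since $\vartheta_x=\vartheta(1-\vartheta)y_x/y$, we have $\vartheta=\cO_3(1)$ and $g=\cO_3(\tau^{-1})$. By (\ref{sys}),
\begin{equation}\label{g}
\vartheta'=(1-\vartheta)g+\cO_2(\tau^3),\qquad g'=\Delta-2\alpha g-g^2+\cO_2(\tau^2).
\end{equation}
By (\ref{comp}) and (\ref{newl}), both $\tilde M/M$ and $|\tilde l|/|l|$ equal $(1+y)(1+\cO_3(\tau^4))$. Up to errors $\cO_3(\tau^4)$,
\[
\tilde\omega/\tilde M=\hw-Hg\,b-\vartheta\delta\,n,\qquad \tilde n=n+\vartheta\delta\,\hw,\qquad \tilde b=b+Hg\,\hw .
\]
Differentiate and compare with (\ref{frame}). Up to errors $\cO_2(\tau^3)$,
\begin{equation}\label{update}
\tilde\alpha=\alpha+g,\quad \tilde\beta=\beta,\quad \tilde\nu=\nu,\quad
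\tilde c=c-(Hg)'+\beta\vartheta\delta,\quad \tilde d=d-(\vartheta\delta)' .
\end{equation}
Together with (\ref{g}) this gives
\begin{equation}\label{newq}
\tilde q=q+\Delta+\cO_1(\tau^2).
\end{equation}
Thus $\tilde\chi=\cO_2(\tau)$ and $\tilde\alpha=\cO_2(\tau^{-1})$, and (\ref{parts}) yields $|\tilde\chi_p|\le E^C$. Also $\hat k'=-\beta b+\cO_0(\tau)$ and $\hat k\times\eta=My(-b+\cO_0(\tau))$. So $\mu\ge0$ in Lemma \ref{shear}, and (b) is proved.

\step{4. The change in $\Pi$.} From now on $\kappa=1$. By (\ref{HK}) and (H2),
\[
H'=K+\alpha H+\cO_2(\tau^{7/2}),\qquad K'=\alpha K+2c+\cO_2(\tau^{5/2}).
\]
Using (\ref{g}) and $2\beta\delta=H\gamma^2$ in (\ref{update}), we find
\begin{equation}\label{newc}
\tilde c=c-Kg+H(\alpha+g)g-\tfrac12H\Delta+\cO_2(\tau^{5/2}).
\end{equation}
Apply $\mathsf T=\partial_t+2(\alpha+g)$ to each term. Up to errors $\cO_1(\tau^{3/2})$,
\begin{align*}
\mathsf Tc&=\Pi+2gc,\\
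\mathsf T(Kg)&=2gc+K\Delta+K(\alpha+g)g,\\
\mathsf T\big(H(\alpha+g)g\big)&=K(\alpha+g)g+H(q+\Delta)g+H(\alpha+g)\Delta,\\
\mathsf T(H\Delta)&=H\gamma^2(1-\vartheta)g-K\Delta+2H\Delta g .
\end{align*}
The large terms $gc$ and $K(\alpha+g)g$ cancel, leaving
\begin{equation}\label{newPi}
\tilde\Pi-\Pi=Hqg+H\Delta\Big(\alpha+g-\frac K{2H}\Big)-\tfrac12H\gamma^2(1-\vartheta)g+\cO_1(\tau^{3/2}).
\end{equation}

\step{5. The range $x\ge\frac14$.} Here $\Gamma^2=O(h^2)$ in $C^2_x$. By (\ref{sys}) and (\ref{rhoest}), $\rho=x+O(E^{-2})$ in $C^2_x$ and $y=Bx(1+O(E^{-2}))$. Hence $\vartheta=1+O(E^{-2})$ in $C^3_x$. Both $\tau g$ and $\tau K/(2H)$ equal $1/x+O(E^{-2})$ in $C^1_x$, and $\delta=\tau D(x^{-2}+O(E^{-2}))$ in $C^3_x$. Insert these and (H3) into (\ref{update}) and (\ref{newPi}):
\begin{equation}\label{tails}
\tilde d-d=D\big(2x^{-3}+O(E^{-2})\big)\ \text{ in }C^2_x,\qquad
\tilde\Pi-\Pi=O(E^{-2}D)\ \text{ in }C^1_x .
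\end{equation}
The left side of (H1) therefore increases by $O(E^{-2})$, which is much less than $1/j-1/(j+1)$. So (H1) holds at level $j+1$. Moreover $\tilde\Pi$ has a unique zero $\tilde T$ in this range, and
\begin{equation}\label{newT}
\tilde T=T+O(E^{-2}D).
\end{equation}
At level $j+1$, the left sides of the four inequalities in (H2) and (H3) are at most
\[
2E^{-3},\qquad 2\tau^{1/2}\tau_{j+1}/\tau,\qquad CE^{-3},\qquad CE^{-14},
\]
by (\ref{ratios}), (\ref{update}), (\ref{newq}) and (\ref{tails}). Each is less than half the required bound. Since $\tau^2\Delta\asymp E^{-8}$, (\ref{newq}) gives $\tilde q\ge2E^{-9}\tau^{-2}$. Finally $\tilde M(\tilde T)=(x_0+o(1))M_{j+1}$, as (H4) requires.

\step{6. The value of $\tilde c$.} On $x\ge100h$, integration of $y_x/y$ with (\ref{rhoest}) gives
\[
\log\frac y{Bx}=O\big(h/x+E^{-2}(1+|\log x|)\big).
\]
As $Bh\to\infty$, the ratio $\tilde M/\tilde M(\tilde T)$ is at most $Cx$ there. It equals $x/x_0+o(1)$ when $x$ is bounded away from zero. On the same range
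\[
H\asymp\bar c\tau^2x^2,\qquad |K|\le C\bar c\tau x,\qquad \tau g\le C/x,\qquad \Gamma^2\le Ch^2x^{-4}.
\]
So (\ref{newc}) and (\ref{newPi}) give $|\tilde c|\le C\bar c$ and $|\tilde\Pi-\Pi|\le CDx^{-3}$.

Integrate $(\tilde M^2\tilde c)'=\tilde M^2\tilde\Pi$ from $x=100h$ to the time $\tilde T$, and divide by $\tilde M(\tilde T)^2$. The lower endpoint contributes $O(h^2\bar c)=O(\tau D)$. The term $\tilde\Pi-\Pi$ contributes $O(\tau D|\log h|)$. Both are $o(\tau^2)$ by (\ref{sizes}). Thus
\[
\tilde c(\tilde T)=\tau\int_0^{x_0}(x/x_0)^2\,\Pi\,dx+o(\tau^2).
\]
Here $\Pi$ lies between $\tau(x_0-x)$ and $2\tau(x_0-x)$, and $\int_0^{x_0}(x/x_0)^2(x_0-x)\,dx=x_0^2/12$. Hence
\[
\tfrac1{48}-o(1)\le\tilde c(\tilde T)/\tau^2\le\tfrac23+o(1),
\]
as (H4) requires.

\step{7. The choice of $x_0$.} By (\ref{tails}) and (\ref{newT}),
\[
\tilde d(\tilde T)/D=d(T)/D+2x_0^{-3}+O(E^{-2}).
\]
By (\ref{sizes}) this is positive at $x_0=\frac12$ and less than $-\frac12$ at $x_0=2$. Steps 5 and 6 and (\ref{ratios}) give
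\[
D\,\tau_{j+1}^3\,\tilde M(\tilde T)\,\tilde c(\tilde T)\ge C^{-1}(\tau_{j-1}/\tau)^2\,(\tau_{j+1}/\tau)\ge C^{-1}E^{3/2}.
\]
The value of $\tau_{j+1}^3\tilde M\tilde c\tilde d$ at $\tilde T$ depends continuously on $x_0$, so we can choose $x_0$ to make it $-2$. This completes (H4).

All the inequalities have been obtained with a margin of at least $\tau^C$, and (H1)--(H3) hold on the whole range $x\ge\frac14$. The zero of $\tilde\Pi$ is simple and $e^{-j^4}\ll\tau^C$. This gives the last assertion of (c). \done

\section{\large A Lagrangian construction of exact solutions}

For a function on a torus of dimension three or four, and $0<\sigma\le1$, let
\[
\|f\|_\sigma^2=\sum_\xi e^{2\sigma|\xi|^{1/2}}|\hat f(\xi)|^2 .
\]
This is the norm of a Gevrey space $\mathcal H_\sigma$. A flow has \emph{size $R$} if $\|\partial_t^iF\|_{1/R}\le R$ at all times for $0\le i\le3$. Equation (\ref{zeta}) depends only on the direction of $m$, and in this section $|m|=1$.

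\begin{theorem}\label{embed}{\bf[Embedding a wave in a flow:]}
There is an absolute constant $N$ with the following property. Let $R\ge N$, $\lambda\ge R^N$ and $1/R\le s\le T\le1$. Let $X$ be a flow of size $R$ on $[0,T]$ with $P\le T^{-2}I$, and put $\Phi=F(0,\cdot)$. Let $W:[0,T]\to(0,1]$ be nondecreasing, and constant on $[0,s]$. Suppose that the propagator of (\ref{zeta}) from $t_1$ to $t_2$ has norm at most $RW(t_2)/W(t_1)$ for $s\le t_1\le t_2\le T$. Let $\zeta\perp m$ satisfy
\[
\sQ\cL_\Phi\zeta=0,\qquad |\zeta^{(i)}|\le RW\quad(0\le i\le3)
\]
on $[0,T]$. Then there is a flow $X^+$ of size $\lambda^7$ on $[0,T]$ such that:
\begin{enumerate}
\item[(a)] For each label $a$, the history $F^+(a,\cdot)$ is within $1/R$ in $C^3[0,T]$ either of $F(a,\cdot)$, or of $\Phi(I+\kappa\zeta m^T)$ for some $\kappa\in[0,1]$. At $a=0$ the second alternative holds with $\kappa=1$.
\item[(b)] For every $i\ge0$,
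\[
\|X^+-X\|_{C^3([0,s];\,C^i(\mathbb D))}\le C_i\Big[\lambda^{-1}R^{N(i+1)}+\lambda^{N(i+1)}\big(W(0)+e^{-\lambda^{1/N}}\big)\Big].
\]
\end{enumerate}
\end{theorem}

\head{Remark:} This is a Lagrangian version of the packet construction of OpenAI (2026). It is proved here because Theorem \ref{amp} needs errors that are small through three time derivatives on every particle.

\head{Proof:} All exponents $C$ are absolute, and $N$ is chosen last. Let $\PP$ be the orthogonal projection onto divergence-free periodic fields, constants included. Write $\cL$ for $\cL_{F(a,\cdot)}$.

\step{1. Gevrey estimates.} We use three facts.
\begin{enumerate}
\item[(G1)] $\|\nabla f\|_{\sigma_1}\le(\sigma-\sigma_1)^{-2}\|f\|_\sigma$ for $\sigma_1<\sigma$, and
$\sum|\xi|^ie^{\sigma|\xi|^{1/2}/2}|\hat f(\xi)|\le C_i\sigma^{-2i-4}\|f\|_\sigma$.
\item[(G2)] Suppose a bilinear or trilinear Fourier multiplier has symbol bounded by $C(1+|\xi_{(2)}|)^3$, where $\xi_{(2)}$ is the second largest input frequency. Then it is bounded on $\mathcal H_\sigma$ with norm at most $C\sigma^{-C}$. This covers ordinary products.
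\item[(G3)] Let $\Lambda_\sigma$ have symbol $e^{\sigma|\xi|^{1/2}}$, and let $\sigma\le\sigma_1/2$. For multiplication by $f$,
\[
\|\Lambda_\sigma f\Lambda_\sigma^{-1}-f\|_{L^2\to L^2}\le C\sigma\sigma_1^{-5}\|f\|_{\sigma_1}.
\]
\end{enumerate}
The first part of (G1) is a pointwise bound on the weight, and the second is the Cauchy--Schwarz inequality. For (G2), the square root of the output frequency is at most $|\xi_{(1)}|^{1/2}+\frac12|\xi_{(2)}|^{1/2}+\frac12|\xi_{(3)}|^{1/2}$; apply Young's inequality and (G1). For (G3), subadditivity of $|\xi|^{1/2}$ bounds the norm by $\sum(e^{\sigma|\xi|^{1/2}}-1)|\hat f(\xi)|$, and (G1) applies again.

\step{2. Two linear inverses.} Let $w$ vanish at the ends of $[0,T_1]$, where $T_1\le T$. By (\ref{L}), the bound on $P$ and Poincar\'e's inequality, at each label
\begin{equation}\label{coerc}
-\int_0^{T_1}\cL w\cdot w\,dt=\int_0^{T_1}\big(|(Fw)'|^2-Fw\cdot PFw\big)dt\ge\frac12\int_0^{T_1}|(Fw)'|^2dt .
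\end{equation}
Suppose $\|\Phi\|_{C^3}\le L$, $L\ge2$ and $T_1\ge1/L$. The Lax--Milgram lemma and the equation then give a unique $w\perp m$ with
\begin{equation}\label{bvp}
\sQ\cL_\Phi w=\sQ f,\qquad w(0)=w(T_1)=0,\qquad \|w\|_{C^3}\le L^C\|f\|_{C^1}.
\end{equation}

Now let $|f|+|f'|\le W$. Solve (\ref{bvp}) with $T_1=s$, and continue $w$ to $[s,T]$ by the differential equation. Since $W$ is nondecreasing, one integration gives $|\sQ(Gw'+\varpi\times w)|\le R^CW$. Duhamel's formula and the equation then give $|w^{(i)}|\le R^CW$ for $i\le3$. Write $w=\mathcal Gf$. This operator acts only in time, and the same proof applies to functions with values in a Hilbert space.

The second inverse solves
\begin{equation}\label{mean}
\PP\cL w=\PP f,\qquad \dv w=0,\qquad w(0)=w(T)=0 .
\end{equation}
By (\ref{coerc}) its form is coercive on $H^1_0(0,T;L^2)$ with constant $R^{-C}$. The operator $\Lambda_\sigma$ commutes with $\PP$. So by (G3) the form is also coercive on $H^1_0(0,T;\mathcal H_\sigma)$, for all $\sigma$ below a fixed negative power of $R$. For the same reason $\PP G\PP$ has an inverse of norm at most $R^C$ on $\PP\mathcal H_\sigma$. The identity $(\PP Gw')'=\PP(f-\varpi\times w')$ now yields $\|w\|_{C^3\mathcal H_\sigma}\le R^C\|f\|_{C^1\mathcal H_\sigma}$.

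\step{3. The two-scale equations.} Put $\epsilon=1/\lambda$. Choose $m_1$ with $|m_1|\le1$ and $\lambda m+m_1\in\mathbb Z^3$. We use functions of $(a,\theta,t)$, periodic in $\theta$, and in the end set $\theta=(\lambda m+m_1)\cdot a$. The gradient then becomes
\[
\mathcal D=\nabla_1+\lambda m\,\partial_\theta,\qquad \nabla_1=\nabla_a+m_1\partial_\theta .
\]
Split $f=\langle f\rangle+f^\circ$ into its mean in $\theta$ and its oscillatory part. We seek
\[
X^\flat=X+\epsilon V,\qquad V=Fz,\qquad F^\flat=F+V_\theta m^T+\epsilon\nabla_1V .
\]
For any map $X$ and any periodic $Z$,
\begin{equation}\label{ident}
(F+\nabla Z)^T(X+Z)''=F^TX''+\big[F^TZ''-(F'')^TZ\big]+(\nabla Z)^TZ''+\nabla(Z\cdot X'').
\end{equation}
For a flow the bracket is $\cL(F^{-1}Z)$. So the momentum condition in (\ref{flow}) holds for $X^\flat$ if
\[
\cL z+m(V_\theta\cdot V''+\partial_\theta\pi_1)+\nabla\pi_0=-\epsilon\cN_1,\qquad
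\cN_1=(\nabla_1V)^TV''+\nabla_1\pi_1,
\]
where $\pi_0$ is independent of $\theta$ and $\langle\pi_1\rangle=0$.

Next, $\det F^\flat=1+m\cdot z_\theta+\epsilon\,\mathcal C$, where $\mathcal C$ is a polynomial in $\epsilon$, $F$, $V_\theta$ and $\nabla_1V$. Put $\cN_2=\partial_\theta^{-1}\mathcal C^\circ$. For the mean of the determinant, Piola's identity gives
\[
\det F^\flat-1=\epsilon\,\mathcal D\cdot\int_0^1\operatorname{adj}(F+\varsigma\epsilon\,\mathcal DV)\,V\,d\varsigma .
\]
Since $\operatorname{adj}(F+\varsigma V_\theta m^T)V=z+\varsigma[(m\cdot z_\theta)z-(m\cdot z)z_\theta]$, it follows that
\[
\langle\det F^\flat\rangle-1=\epsilon\dv\big(\langle z\rangle-\langle(m\cdot z^\circ)z_\theta\rangle+\epsilon\cN_3\big),
\]
where $\cN_3$ is the mean of a polynomial in $\epsilon$, $F$, $V$, $V_\theta$ and $\nabla_1V$.

Consider therefore, for a source $f=(f_1,f_2,f_3)$ with $\langle f_2\rangle=0$ and $f_3^\circ=0$, the system
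\begin{equation}\label{tri}
\begin{gathered}
\cL z+m(V_\theta\cdot V''+\partial_\theta\pi_1)+\nabla\pi_0=f_1,\\
m\cdot z^\circ=f_2,\qquad \dv\big(\langle z\rangle-\langle f_2z_\theta\rangle-f_3\big)=0 .
\end{gathered}
\end{equation}
Given its solution, set $\Psi(f)=-\epsilon(\cN_1,\cN_2,\cN_3)$. The errors of $X^\flat$ in the momentum condition and in the determinant are then
\begin{equation}\label{resid}
\epsilon(f_1-\Psi_1)\qquad\text{and}\qquad \partial_\theta(f_2-\Psi_2)+\epsilon\dv(f_3-\Psi_3).
\end{equation}

\step{4. Solving (\ref{tri}).} Let $r=R^{-C_1}$, with $C_1$ fixed below. Take a cutoff $0\le\phi\le1$ of Gevrey class 2, equal to one on $|a|\le\frac12$ and supported in $|a|\le1$. Let $\mathcal K$ be the Fej\'er kernel of degree $n_r=\lceil1/r\rceil$. It has mean one and satisfies $0\le\mathcal K\le\mathcal K(0)=n_r+1$. Define $\psi$, of mean zero, by $\psi_\theta=(\mathcal K-1)/n_r$. Then
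\begin{equation}\label{profile}
-r\le\psi_\theta\le1=\psi_\theta(0).
\end{equation}
The leading wave is $z_0=\phi(a/r)\psi(\theta)\zeta(t)$.

Let $\cY^i_\sigma$ consist of the $f\in C^i([0,T];\mathcal H_\sigma)$ for which $f^\circ$ is supported in $|a|\le r$, with norm
\[
\max_{0\le i_1\le i}\ \sup_t\ \big(\|\partial_t^{i_1}\langle f\rangle\|_\sigma+W^{-1}\|\partial_t^{i_1}f^\circ\|_\sigma\big).
\]
Each term in the oscillatory part of a product has an oscillatory factor, and $W\le1$. So the product and derivative estimates hold in these spaces. Sources are measured in $\cY^1_\sigma\times\cY^3_\sigma\times\cY^3_\sigma$.

The system is triangular. First put $z^\circ=z_0+f_2m+w$, where
\begin{equation}\label{neumann}
w=\mathcal G\big[f_1^\circ-\cL(f_2m)-(\cL-\cL_\Phi)(z_0+w)\big].
\end{equation}
On the functions concerned, the coefficients of $\cL-\cL_\Phi$ may be multiplied by $\phi(a/2r)$. They and their first time derivatives are then at most $rR^C$ in the supremum norm, and at most $r^{-C}$ in $\mathcal H_r$. By (G3), $\mathcal G(\cL-\cL_\Phi)$ has norm at most $R^C(r+\sigma r^{-C})$ on the oscillatory part of $\cY^3_\sigma$. Here $C$ does not depend on $C_1$. For $f=0$ the same equation can be estimated at each point $(a,\theta)$, which gives
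\begin{equation}\label{wsmall}
\sup_{a,\theta}\|w_\theta\|_{C^3[0,T]}\le rR^C\qquad(f=0).
\end{equation}
Fix $C_1$ so large that all the quantities $rR^C$ in this step, multiplied by the $C^3$ norms in time of $F$ and $\zeta$, are below $R^{-2}$. Then fix $\sigma_0=r^{C_2}$ with $C_2$ large. For every $\sigma\le\sigma_0$, (\ref{neumann}) is solved by a Neumann series. This settles the constraint on $m\cdot z^\circ$ and the oscillatory part of the first equation perpendicular to $m$.

Second, $\langle V_\theta\cdot V''\rangle$ depends only on $z^\circ$. So the mean of the first equation is a problem of the form (\ref{mean}) for $\langle z\rangle-\langle f_2z_\theta\rangle-f_3$. Third, the remaining component, which is oscillatory and parallel to $m$, determines $\pi_1$.

\step{5. Iteration.} The map $\epsilon^{-1}\Psi$ is built from a fixed number of products, derivatives in $(a,\theta)$, and linear operators of norm at most $R^C$. Let $\sigma_0/2\le\sigma_1<\sigma\le\sigma_0$. As a map from the unit ball at radius $\sigma$ into the space at radius $\sigma_1$, $\Psi$ therefore has both supremum and Lipschitz constant at most $\epsilon R^C(\sigma-\sigma_1)^{-C}$.

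Take $J=\lceil\lambda^{c_0}\rceil$, with $c_0>0$ small and absolute. For large $N$ the last bound is at most $\lambda^{-1/2}$ when $\sigma-\sigma_1=\sigma_0/(2J)$. Iterate $\Psi$ from zero, giving up this much radius each time. The $i$th difference has norm at most $\lambda^{-i/2}$. So the $(J-1)$th iterate satisfies, at radius $\sigma_0/2$,
\[
\|f\|\le2\lambda^{-1/2},\qquad \|f-\Psi(f)\|\le\lambda^{-J/2}.
\]
The corresponding $z$ has norm at most $R^C$ in $\cY^3_{\sigma_0/4}$. Its oscillatory part differs by at most $R^C\lambda^{-1/2}$ from that for $f=0$.

Now substitute $\theta=(\lambda m+m_1)\cdot a$. This multiplies frequencies by at most $2\lambda$. By (G1) it maps $\mathcal H_{\sigma_0/8}$ into $\mathcal H_{1/\lambda}$ with norm at most $R^C$. Hence $F^\flat$ and its first three time derivatives are bounded by $R^C$, both in $\mathcal H_{1/\lambda}$ and pointwise. By (\ref{resid}),
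\[
\det F^\flat=1+\mathcal R_1,\qquad \PP\big((F^\flat)^T(X^\flat)''\big)=\mathcal R_2,\qquad
\|\mathcal R_1\|_{C^3\mathcal H_{1/\lambda}}+\|\mathcal R_2\|_{C^1\mathcal H_{1/\lambda}}\le e^{-2J}.
\]

By (\ref{profile}) and (\ref{wsmall}), $F^\flat=F(I+\kappa\zeta m^T)+O(R^{-2})$ in $C^3[0,T]$ at each label, where $\kappa=\phi(a/r)\max(\psi_\theta,0)$. Where $\kappa\ne0$ we have $|a|\le r$, and $F$ may be replaced by $\Phi$. Thus (a) holds for $X^\flat$ with error $O(R^{-2})$. On $[0,s]$, the mean and oscillatory parts of $\epsilon V$ are bounded by the first two terms in (b), by (G1).

\step{6. The exact correction.} Put $X^+=X^\flat+Z$ with $Z=F^\flat z$, for a new unknown $z$. Let $\cL^\flat z=(F^\flat)^TZ''-((F^\flat)'')^TZ$. By (\ref{ident}) and Piola's identity, $X^+$ is a flow if
\begin{equation}\label{exact}
\begin{aligned}
\PP\cL^\flat z&=-\mathcal R_2-\PP\big((\nabla Z)^TZ''\big),\\
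(I-\PP)z&=-\nabla(\nabla^2)^{-1}\big[\mathcal R_1+\dv(\mathcal R_1z)+F^\flat:\operatorname{cof}\nabla Z+\det\nabla Z\big],
\end{aligned}
\end{equation}
where $(\nabla^2)^{-1}$ is the inverse Laplacian. The last bracket equals $\det F^+-1-\dv z$, so it has mean zero. We impose $\PP z=\PP z'=0$ at $t=0$, and work in $C^3\mathcal H_\sigma$ with $\sigma=\lambda^{-6}$.

By (G3) with $\sigma_1=1/\lambda$, the coefficients of $\cL^\flat$ and their first time derivatives act on $\mathcal H_\sigma$ with norm at most $R^C$. The leading coefficient $(F^\flat)^TF^\flat$ is coercive there with constant $R^{-C}$. For given right sides in $C^1\mathcal H_\sigma\times C^3\mathcal H_\sigma$, (\ref{exact}) is thus a linear ordinary differential equation for $\PP z$. Its solution operator has norm at most $\exp(R^C)\le e^{J/4}$.

The nonlinear terms lose no derivative. Indeed, the projection of $\xi_1$ perpendicular to $\xi_1+\xi_2$ has length at most $\min(|\xi_1|,|\xi_2|)$. Also $|\xi_{(1)}|/|\xi|\le1+2|\xi_{(2)}|$ for a nonzero output frequency $\xi$. So (G2) bounds all these terms with constants $\lambda^C\le e^{J/4}$. Hence (\ref{exact}) defines a contraction on the ball of radius $e^{-J}$. Its fixed point gives a flow of size $\lambda^7$ that satisfies (a) and (b). \done

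\section{\large The cascade}

Put $R_j=e^{j!}$ and $\lambda_j=R_{j+1}^{1/7}=R_j^{(j+1)/7}$. We construct flows $X_j$, for all $j$ from some large $j_0$ on, with the following properties. Here $P_0$ is a fixed constant.
\begin{equation}\label{induct}
\begin{gathered}
X_j\text{ has size }R_j\text{ on }[0,T_j+3\tau_j],\qquad \sup_a\|F_j(a,\cdot)\|_{C^3}\le e^{j^5},\\
P\le(P_0+1-1/j)I,\qquad \Phi_j=F_j(0,\cdot)\text{ is $j$-prepared at }T_j .
\end{gathered}
\end{equation}

\subsection{The first layer}

Let $\Omega(a_1,a_2)$ be a radial cutoff of Gevrey class 2, equal to one near the origin and supported in the unit disc. Rotate $(a_1,a_2)$ through the angle $(t-t_0)\Omega$, put $X_3=a_3-(t-t_0)\sin a_2$, and extend periodically. This is a flow of finite size. Its pressure is that of a steady circular vortex, so $P\le P_0I$ with $P_0>0$ independent of $t_0$. At $a=0$ we have $P=I-e_3e_3^T$ for all $t$, and at $t=t_0$
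\[
A=e_2e_1^T-e_1e_2^T-e_3e_2^T,\qquad \omega=2e_3-e_1 .
\]

Take a right-handed ortho-normal frame $(n,b,e)$ close to
\begin{equation}\label{ref}
n=-(e_1+e_3)/\sqrt2,\qquad b=e_2,\qquad e=(e_1-e_3)/\sqrt2 .
\end{equation}
Shear the central history by the wave with $k(t_0)=n/(n\cdot\omega)$ and $\eta(t_0)=\mathcal Me$. Since $e$ is not parallel to $\omega$, we can fix $l_0$ so that $-(l\cdot\eta)k$ is a positive multiple of $n$ at $t_0$.

Near $t_0$, the vectors $\tilde\omega/\mathcal M$ and $\tilde l/\mathcal M$ are nonzero smooth functions of $t$, of the chosen frame and of $1/\mathcal M$, including at $1/\mathcal M=0$. Hence $\alpha,q,\beta,\nu,c,d,\Pi$ for the sheared history are smooth functions of the same variables. At $1/\mathcal M=0$ its moving frame $(n,b,e)$ has $n$ along $k$ and $e$ along $\eta$. Equation (\ref{eta}) and $\eta''+P\eta=\mu k$ then give, in terms of the unsheared $A$ and $P$,
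\[
\beta=n\cdot Ab,\qquad c=e\cdot Ab,\qquad d=n\cdot Ae,\qquad \Pi=\beta d-b\cdot Pe .
\]

For the frame (\ref{ref}), $Ab=\sqrt2\,n$, $Ae=-An=b/\sqrt2$ and $n\cdot Pe=-\frac12$. Using $A'=-A^2-P$ and (\ref{frame}), we find at $t_0$
\[
\beta=\sqrt2,\qquad c=d=\Pi=0,\qquad d'=-1-1+\tfrac12=-\tfrac32,\qquad \Pi'=\beta(d'-n\cdot Pe)=-\sqrt2 .
\]
Rotate the frame infinitesimally, by $\dot n=\varphi_1b+\varphi_2e$, $\dot b=-\varphi_1n+\varphi_3e$ and $\dot e=-\varphi_2n-\varphi_3b$. Then
\[
\dot c=-\sqrt2\,\varphi_2,\qquad \dot d=(\varphi_1-2\varphi_3)/\sqrt2,\qquad \dot\Pi=(\varphi_1-3\varphi_3)/2 .
\]
This linear map is invertible. Set $\mathcal M=M_{j_0}$. For large $j_0$ the implicit function theorem gives a frame for which, at $t_0$,
\[
\Pi=0,\qquad c=\tfrac12\tau_{j_0-1}^2,\qquad d=-2/(\mathcal Mc\,\tau_{j_0}^3),
\]
because these values tend to zero as $j_0\to\infty$. All time derivatives in (H1)--(H3) stay bounded in that limit. So the sheared history is $j_0$-prepared at $t_0$, with room to spare.

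The sign of $\mu$ in Lemma \ref{shear} is that of the limiting $\beta=n\cdot Ab$. Fix $t_0$, before $j_0$, so small that this is positive on $[0,2t_0]$ for all frames near (\ref{ref}), and that $(2t_0)^2(P_0+1)\le1$. Apply Theorem \ref{embed} with
\[
W=1,\qquad s=T=t_0+3\tau_{j_0}+\tau_{j_0}^2,\qquad R=R_{j_0-1},\qquad \lambda=\lambda_{j_0-1}.
\]
Here and below $m$ is normalised and $\zeta$ is multiplied by the former length of $m$, which leaves $\zeta m^T$ unchanged. The error $1/R$ is smaller than every power of $e^{-j_0^5}$. After projecting $l_0$ perpendicular to the new $\varpi$, and taking for $T_{j_0}$ the nearby zero of $\Pi$, we obtain (\ref{induct}) for $j=j_0$.

\subsection{The later layers and the limit}

\head{Proof of Theorem \ref{main}:} Assume (\ref{induct}) at level $j$. Theorem \ref{amp} supplies $s_j$, $m$, $\zeta$ and $W$. Extend $W$ as a constant to $[0,s_j]$. Note that
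\begin{equation}\label{tiny}
W(0)\le\exp(-e^{2j^2}/4),
\end{equation}
which is smaller than every power of $1/R_{j+1}$ for large $j$.

Let $\upsilon$ be a smooth cutoff that rises from zero to one on $[s_j,s_j+\tau_j^2]$. By Theorem \ref{amp}(a), $\sQ\cL_{\Phi_j}(\upsilon\zeta)$ has $C^1$ norm at most $e^{Cj^5}W(0)$. Remove it by solving (\ref{bvp}) on the whole time interval. This gives $\zeta^\sharp\perp m$ with
\[
\sQ\cL_{\Phi_j}\zeta^\sharp=0,\qquad \|\zeta^\sharp-\upsilon\zeta\|_{C^3}\le e^{Cj^5}W(0).
\]
So $\zeta^\sharp$ is within $e^{Cj^5}W(0)$, in $C^3$, of zero before $s_j$ and of $\zeta$ after $s_j$. As $e^{Cj^5}\ll R_j$, Theorem \ref{embed} applies to $\zeta^\sharp$ with $R=R_j$ and $\lambda=\lambda_j$. Call the resulting flow $X_{j+1}$.

Each history of $X_{j+1}$ is within $2/R_j$ of a history of $X_j$ for $t\le s_j$. For $t\ge s_j$ it is within $2/R_j$ either of a history of $X_j$ or of one from Theorem \ref{amp}(b). The $C^3$ norms therefore grow by at most a factor $\tau_j^{-C}$, and stay below $e^{(j+1)^5}$. The upper bound on $P$ grows by at most $e^{Cj^5}/R_j$. At $a=0$, project $l_0$ perpendicular to the new $\varpi$. Then $M,\beta,\nu,c,d$ differ from those of the sheared history by at most $e^{Cj^5}/R_j\le e^{-j^4}$, in the norms of Theorem \ref{amp}(c). This gives $T_{j+1}$ and proves (\ref{induct}) at level $j+1$.

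\step{Convergence.} Since $|T_{j+1}-T_j|\le\tau_j/E_j$, the times $T_j$ tend to a limit $T_*$, and
\begin{equation}\label{times}
\tau_j/4\le T_*-s_j\le3\tau_j .
\end{equation}
For each fixed $i$ the bounds in Theorem \ref{embed}(b) are summable in $j$, by (\ref{tiny}) and $\lambda_j=R_j^{(j+1)/7}$. So $X_j$ converges in $C^3([0,t];C^i)$ for every $t<T_*$ and every $i$. The limit is a flow, and gives a smooth solution of (\ref{euler}) on $[0,T_*)$.

\step{Bounds at every point.} Let $s_j\le t<s_{j+1}$. By (\ref{times}),
\begin{equation}\label{jt}
T_*-t=\tau_j^{1+o(1)},\qquad j^2\le C|\log(T_*-t)|^{2/3}.
\end{equation}
Follow the alternatives above back through the stages and sum the errors. At any label, the triple $(F,F',F'')$ of the limit at time $t$ is then of one of two kinds.

It may be within $3/R_{j_0}$ of a triple of $X_{j_0}$. In that case $A$ and $P$, and hence $\omega$, $\chi$ and $\chi_p$, are bounded by a constant. This case covers all labels when $t<s_{j_0}$.

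Otherwise it is within $3/R_i$ of a triple from Theorem \ref{amp}(b) at a level $i$ with $j_0\le i\le j$. Such a triple has norm at most $e^{Ci^5}$ and has $|\omega|\ge1$. So the error changes $\omega$, $\chi$, $\chi_p$ and $\alpha_p$ by less than one.

It follows that
\[
\|\chi(t)\|_\infty\le C,\qquad \|\chi_p(t)\|_\infty\le CE_j^C,\qquad \|\omega(t)\|_\infty\le CE_j^C\tau_j^{-6}.
\]
With (\ref{jt}) and (\ref{induct}), this proves (ii) and the upper bound in (i).

\step{The central particle.} For $s_j\le t<s_{j+1}$, the history at $a=0$ is within $3/R_j$ of that in Theorem \ref{amp}(b) with $\kappa=1$. Hence $|\omega|=\tau_j^{-6+o(1)}$, which completes (i). For $j>j_0$, part (c) at level $j-1$ and part (b) at level $j$ give
\[
E_{j-1}^{-9}\tau_{j-1}^{-2}-1\le\tilde q\le E_j^C\tau_j^{-2}.
\]
By (\ref{parts}), $-\alpha_p=\tau_j^{-2+o(1)}$. The angle between $\hw$ and $-P\hw$ has tangent $|\chi_p|/|\alpha_p|$, and (iii) follows from (\ref{jt}). \done

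\section{Summary}

The collinear exception in the criterion of Gibbon, Holm, Kerr and Roulstone cannot be removed. It is realised by a smooth, unforced, periodic solution. In this solution the scalar parts of the tetrads carry the singularity. The vector part $\chi$ is bounded, and $\chi_p$ grows more slowly than any negative power of $T_*-t$, uniformly in space.

Condition (\ref{crit}) therefore does not prevent blow-up, even when it is strengthened to smallness of the integral of any finite power of $\|\chi_p\|_\infty$ and combined with a uniformly small swing rate and an upper bound on $P$. The mechanism rests on the cancellation (\ref{newPi}). Once a nearly parallel wave has grown, it has changed $\Pi$ far less than $d$, and the change in $d$ can be set by timing the wave.

One endpoint is not decided here. Our bound allows $\|\chi_p\|_\infty$ to grow slowly, so the proof does not show that a smooth solution can blow up with $\chi_p$ uniformly bounded.

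\end{document}
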